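\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\mathrm{d}}
\def\bd{\mathbf{d}}
\def\bD{\mathbf{D}}
\def\eps{\varepsilon}
\def\se{\mathsf{e}}
\def\sz{\mathsf{z}}
\def\fa{\mathfrak{a}}
\def\fr{\mathfrak{r}}
\def\trans{^{\scriptscriptstyle\intercal}}
\def\dm{\tfrac{\delta}{\delta m}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
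\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}
\def\Wc{\mathcal{W}}

\title{Uniqueness for the Bellman equation\\ of non exchangeable mean-field control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a comparison principle for the Bellman equation of mean-field control with heterogeneous agents, and deduce that the value function is its only continuous viscosity solution with quadratic growth. The drift and the volatility are Lipschitz in the state and in the collection of state laws, for the quadratic Wasserstein distance. They are only measurable in the label, the action and the collection of action laws, and the volatility may degenerate. Solutions are defined by smooth test functions. The proof doubles the variables with a penalization that composes a mollified and an entropic transport cost. Two counterexamples delimit the result. Comparison between discontinuous solutions holds at collections of finite entropy, but not everywhere. Moreover, unless the measure on labels is purely atomic, uniqueness fails if the derivatives of test functions are required to be continuous label by label, rather than in measure.
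\end{abstract}

\section{Introduction}

When the members of a large population are not interchangeable, their mean-field limit cannot be described by one representative particle. Each agent carries a label $u$ in a measure space $(U,\lambda)$, and the state of the population is a collection $\mu=(\mu^u)_{u\in U}$ of probability laws. Graphon systems \cite{BCW,CH} are the standard example. De Crescenzo, Fuhrman, Kharroubi and Pham \cite{DFKP} formulated the cooperative control of such populations in a general way. The states follow
\begin{equation}\label{introX}
\d X^u_s=b\big(u,X^u_s,\alpha^u_s,\P_{X^\cdot_s},\P_{\alpha^\cdot_s}\big)\d s+\sigma\big(u,X^u_s,\alpha^u_s,\P_{X^\cdot_s},\P_{\alpha^\cdot_s}\big)\d W^u_s,\qquad u\in U,
\end{equation}
where $\P_{X^\cdot_s}$ and $\P_{\alpha^\cdot_s}$ are the collections of laws of states and actions, and a planner minimizes
\[
\int_U\E\Big[\int_t^Tf\big(u,X^u_s,\alpha^u_s,\P_{X^\cdot_s},\P_{\alpha^\cdot_s}\big)\d s+g\big(u,X^u_T,\P_{X^\cdot_T}\big)\Big]\lambda(\d u).
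\]
The main theorem of that paper \cite[Theorem 5.2]{DFKP} states that, under a continuity assumption on the Hamiltonian, the value function is a possibly discontinuous viscosity solution of a Bellman equation on $\Mc=L^2_\lambda(\Pc_2(\R^d))$. Uniqueness is left open there. Later work on this model treats linear-quadratic problems \cite{DdFP}, the maximum principle \cite{KMP}, discrete time \cite{MP} and numerical methods \cite{MPW}. We know of no uniqueness theorem for viscosity solutions of the equation.

When $U$ is a single point, the equation is set on the Wasserstein space, and several approaches to uniqueness exist. Cosso, Gozzi, Kharroubi, Pham and Rosestolato \cite{CGKPR} compare solutions with smoothed value functions of particle systems. This method is extended to common noise in \cite{CTQ,BCEQTZ}. In \cite{BCEQTZ} the coefficients are Lipschitz for $\Wc_1$, and the volatility is twice differentiable in the state and independent of the law. In addition, \cite{CTQ,BCEQTZ} strengthen one half of the definition of solution by using test functions of the joint law of state and action, because their argument does not go through with the usual definition. A second approach doubles the variables with a negative Sobolev norm \cite{SY,BEZ,BEHZ}, and needs Hamiltonians that are regular for that norm. Semilinear equations are treated in \cite{DS,DJS}. For methods based on the squared Wasserstein distance, its superdifferentials and its regularizations, see \cite{BL24,BL26}. Finally, Zhou, Touzi and Zhang \cite{ZTZ} reach Lipschitz coefficients and degenerate controlled volatility. They work on a space of processes, with a different notion of solution in which test functions have a singular part.

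\paragraph{Our work and contributions.}
We settle the uniqueness question under the standing assumptions of \cite{DFKP}, with nothing added. We make one change in the definition of solution. In \cite{DFKP} the derivatives of a test function are continuous in $\mu$ for every fixed label. We only ask for continuity in $\lambda$-measure. The two definitions coincide when $\lambda$ is purely atomic, and in particular in the exchangeable case. Our results are as follows.
\begin{enumerate}[(1)]
\item The value function $\upsilon$ is continuous and is a viscosity solution, without the assumption on the Hamiltonian (Theorem \ref{thmexist}).
\item If $w_1$ is a subsolution and $w_2$ a supersolution, both with quadratic growth, then $w_1^*\le (w_2)_*$ at every collection of finite entropy, and $(w_1)_*\le(w_2)_*$ everywhere (Theorem \ref{thmcomp}). Hence every viscosity solution has lower semicontinuous envelope $\upsilon$, and $\upsilon$ is the only continuous one (Theorem \ref{thmuniq}).
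\item The change of definition cannot be avoided. With the test functions of \cite{DFKP}, uniqueness of continuous solutions holds for all admissible data if and only if $\lambda$ is purely atomic (Theorem \ref{thmuniq} and Proposition \ref{cex1}).
\item The inequality $w_1^*\le (w_2)_*$ may fail at other collections, even when $U$ is a single point (Proposition \ref{cex2}).
\end{enumerate}
To our knowledge, (2) is new in the exchangeable case too. It uses only smooth test functions of the state law, and it allows a degenerate, controlled, law-dependent volatility that is merely Lipschitz. We do not treat common noise.

The difficulty is to find a penalization for the doubling of variables. The squared Wasserstein distance behaves well when two populations use the same actions and the same noise, but it is not a test function. We replace it by the cost of a transport in two stages, through a free intermediate point. The first stage starts from a mollification of the subsolution's variable. The second ends at the supersolution's variable and carries an entropy. The resulting cost is smooth in both variables. The entropy also makes the optimal coupling a Lipschitz function of the intermediate point. This lets us transfer an arbitrary measurable control from one population to the other, keeping the law of the action exactly the same. The price of the transfer is proportional to the cost of the first stage, and is absorbed by a time-dependent weight.

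Several ingredients come from earlier work. Entropy was used as a penalization in comparison proofs in \cite{FK,DS}, and smoothed transport distances appear in \cite{CGKPR,BL24}. We use standard entropic duality \cite{Leo}, the block approximation of \cite{CDPS}, the classical combination of inf-convolution with Alexandrov's theorem \cite{CIL}, and the iteration of Borwein and Preiss \cite{BP}. The new element is the two-stage cost and the inequality it satisfies (Proposition \ref{propkey}).

\paragraph{Outline.}
Section \ref{secsetting} recalls the control problem and defines viscosity solutions. Section \ref{secexist} proves the viscosity property. The penalization is constructed in Section \ref{secpen}. Section \ref{secuniq} contains the comparison principle and the counterexamples. A variational principle is proved in Appendix \ref{appvar}.

\paragraph{Notations.}
\begin{itemize}
\item For matrices, $M:M'={\rm tr}(M\trans M')$ and $|M|^2=M:M$.
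\item $\P_X$ is the law of $X$, and $\P_{X|Y}$ is its conditional law given $Y$. We write $m(\zeta)=\int\zeta\,\d m$.
\item $\Pc_2(E)$ is the Wasserstein space over a Polish space $E$, with distance $\Wc_2$.
\item $H(\cdot\,|\,\cdot)$ is the relative entropy, and $\Nc$ is the standard Gaussian measure on $\R^d$.
\item A constant $C$ may change from line to line. It may depend on the dimensions, on the horizon $T$ and on the constants of Assumption \ref{ass}. Subscripts indicate further dependence.
\end{itemize}

\section{The control problem and its Bellman equation}\label{secsetting}

\subsection{Preliminaries}

The label set $U$ and the action set $A$ are Polish spaces, and $\lambda$ is a nonzero finite Borel measure on $U$. We normalize $\lambda(U)=1$, which only affects constants. The space $L^2_\lambda(\Pc_2(E))$ consists of the measurable maps $u\mapsto\mu^u\in\Pc_2(E)$ whose second moment is $\lambda$-integrable, up to $\lambda$-a.e.\ equality. Its metric is
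\[
\bd(\mu,\mu')^2=\int_U\Wc_2(\mu^u,\mu'^u)^2\lambda(\d u).
\]
We set $\Mc=L^2_\lambda(\Pc_2(\R^d))$, a complete separable metric space, and
\[
\langle\zeta,\mu\rangle=\int_U\int_{\R^d}\zeta(u,x)\mu^u(\d x)\lambda(\d u),\qquad\|\mu\|^2=\langle|x|^2,\mu\rangle .
\]
Representatives can be chosen so that $(\mu,u)\mapsto\mu^u$ is Borel. Indeed, fix a dense sequence in $\Mc$, take its first term within distance $2^{-n}$ of $\mu$, and let $n\to\infty$ at each label (use $\delta_0$ where the limit does not exist). The collections of \emph{finite entropy} form the set
\[
\Ec=\Big\{\mu\in\Mc:\ \int_UH(\mu^u|\Nc)\lambda(\d u)<\infty\Big\}.
\]
This set is dense: by convexity of $H$, convolving every $\mu^u$ with the same small Gaussian gives an element of $\Ec$.

\subsection{The control problem}

The coefficients $b,\sigma,f$ are defined on $U\times\R^d\times A\times\Mc\times L^2_\lambda(\Pc_2(A))$, with values in $\R^d$, $\R^{d\times\ell}$ and $\R$. The real function $g$ is defined on $U\times\R^d\times\Mc$. The following conditions are in force throughout. They are Assumptions 2.1, 2.2 and 3.1 of \cite{DFKP}, written with a single H\"older exponent.

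\begin{Assumption}\label{ass}
The functions $b,\sigma,f,g$ are Borel. There are $L\ge1$ and $\kappa\in(0,1]$ such that, for all $u,a,\nu$,
\begin{align*}
|b|+|\sigma|&\le L(1+|x|+\|\mu\|),\qquad |f|+|g|\le L(1+|x|^2+\|\mu\|^2),\\
|b-b'|+|\sigma-\sigma'|&\le L\big(|x-x'|+\bd(\mu,\mu')\big),\\
|f-f'|+|g-g'|&\le L|x-x'|^\kappa(1+|x|+|x'|)^{2-\kappa}+L\,\bd(\mu,\mu')^\kappa(1+\|\mu\|+\|\mu'\|)^{2-\kappa}.
\end{align*}
Here unprimed functions are evaluated at $(u,x,a,\mu,\nu)$ and primed ones at $(u,x',a,\mu',\nu)$, with $a,\nu$ omitted for $g$.
\end{Assumption}

For $\pi\in L^2_\lambda(\Pc_2(\R^d\times A))$, let $\pi_1,\pi_2$ be the collections of marginals, and let $\Pi(\mu)$ be the set of $\pi$ with $\pi_1=\mu$. Put
\[
F(\pi)=\int_U\int f(u,x,a,\pi_1,\pi_2)\pi^u(\d x,\d a)\lambda(\d u),\qquad\bar g(\mu)=\langle g(\cdot,\cdot,\mu),\mu\rangle .
\]
Suppose that $\pi^u$ and $\pi'^u$ are the laws of $(X^u,\fa^u)$ and $(Y^u,\fa^u)$, where the law of the triple is measurable in $u$. If $\|\pi_1\|,\|\pi_1'\|\le r$, H\"older's inequality gives
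\begin{equation}\label{holder}
|F(\pi)-F(\pi')|+|\bar g(\pi_1)-\bar g(\pi'_1)|\le C_r\,\se^\kappa,\qquad\text{where }\ \se^2=\int_U\E|X^u-Y^u|^2\lambda(\d u).
\end{equation}

Let $W$ be an $\ell$-dimensional Brownian motion and $\vartheta$ an independent uniform variable on $(0,1)$. The set $\Ac$ of controls consists of the processes $\alpha^u_s=\alpha(u,s,W_{\cdot\wedge s},\vartheta)$, where $\alpha$ is Borel and the distance from $\alpha^u_s$ to a fixed point of $A$ is square integrable for $\d s\otimes\lambda\otimes\P$. An initial condition at time $t$ is a Borel function $\xi^u$ of $(u,W_{\cdot\wedge t},\vartheta)$ with $\P_{\xi^\cdot}\in\Mc$. Let $X$ solve \eqref{introX} on $[t,T]$ with $W^u=W$ and $X_t=\xi$. We write $\mu_s=\P_{X^\cdot_s}$, $\pi_s=\P_{(X^\cdot_s,\alpha^\cdot_s)}$ and
\[
J(t,\xi,\alpha)=\int_t^TF(\pi_s)\d s+\bar g(\mu_T).
\]
In \cite{DFKP} each label has its own independent copy of $(W,\vartheta)$. Only the laws of the individual pairs $(X^u,\alpha^u)$ enter the problem, so the value is the same by \cite[Propositions A.1 and B.1]{DFKP}. With a single copy, all processes have versions that are jointly measurable on $U\times\Omega$. We denote by $\bar\E$ the integral for $\lambda\otimes\P$.

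We use the following results of \cite{DFKP} (Theorems 2.1 and 3.1, Proposition 2.1, Remark 2.4 and Corollary 3.1). The state equation has a unique solution. The quantity $\inf_{\alpha\in\Ac}J(t,\xi,\alpha)$ depends on $\xi$ only through $\mu=\P_{\xi^\cdot}$, and is denoted $\upsilon(t,\mu)$. It satisfies $|\upsilon(t,\mu)|\le C(1+\|\mu\|^2)$ and
\begin{equation}\label{DPP}
\upsilon(t,\mu)=\inf_{\alpha\in\Ac}\Big\{\int_t^{t+h}F(\pi_s)\d s+\upsilon(t+h,\mu_{t+h})\Big\},\qquad 0\le h\le T-t .
\end{equation}
If $X'$ starts from $\xi'$ with the same control, then
\begin{equation}\label{SDEest}
\bar\E\sup_s|X_s|^2\le C(1+\|\mu\|^2),\qquad\bar\E\sup_s|X_s-X'_s|^2\le C\,\bar\E|\xi-\xi'|^2 .
\end{equation}
By the first bound and the It\^o isometry, uniformly in the control,
\begin{equation}\label{short}
\bar\E|X_s-\xi|^2\le C(1+\|\mu\|^2)(s-t).
\end{equation}

\subsection{Viscosity solutions}

\begin{Definition}\label{deftest}
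A function $\varphi:[0,T]\times\Mc\to\R$ belongs to $C^{1,2}$ if the following hold.
\begin{enumerate}[(i)]
\item $\partial_t\varphi$ exists and is continuous on $[0,T]\times\Mc$.
\item There is a measurable function $\dm\varphi(t,\mu)(u,x)$, which for each $t$ is $O(1+|x|^2)$ uniformly in $u$ and in $\mu$ in compact sets, such that
\[
\varphi(t,\mu')-\varphi(t,\mu)=\int_0^1\big\langle\dm\varphi\big(t,\mu+\theta(\mu'-\mu)\big),\mu'-\mu\big\rangle\d\theta .
\]
\item $\dm\varphi$ is $C^2$ in $x$, with $|\partial_x\dm\varphi|\le C_\varphi(1+|x|+\|\mu\|)$ and $|\partial_x^2\dm\varphi|\le C_\varphi$.
\item If $(t_n,\mu_n)\to(t,\mu)$, $R>0$ and $j\in\{1,2\}$, then the functions
\[
u\longmapsto\sup_{|x|\le R}\big|\partial^j_x\dm\varphi(t_n,\mu_n)(u,x)-\partial^j_x\dm\varphi(t,\mu)(u,x)\big|
\]
converge to $0$ in $\lambda$-measure.
\end{enumerate}
If the convergence in (iv) holds for every $u$, we write $\varphi\in\tilde C^{1,2}$.
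\end{Definition}

For $\zeta(u,x)$ of class $C^2$ in $x$, define
\[
\Lc(\pi,\zeta)=\int_U\int\Big[b\cdot\partial_x\zeta+\tfrac12\sigma\sigma\trans:\partial_x^2\zeta\Big]\pi^u(\d x,\d a)\lambda(\d u),
\]
where $b,\sigma$ are evaluated at $(u,x,a,\pi_1,\pi_2)$. Note that
\begin{equation}\label{boundL}
|\partial_x\zeta|\le c(1+|x|),\quad|\partial^2_x\zeta|\le c\quad\Longrightarrow\quad|\Lc(\pi,\zeta)|\le Cc\,(1+\|\pi_1\|^2).
\end{equation}
With $\Hc(t,\mu,\varphi)=\inf_{\pi\in\Pi(\mu)}\{\Lc(\pi,\dm\varphi(t,\mu))+F(\pi)\}$, the Bellman equation of \cite{DFKP} is
\begin{equation}\label{HJB}
-\partial_tw(t,\mu)-\Hc(t,\mu,w)=0\ \text{ on }[0,T)\times\Mc,\qquad w(T,\cdot)=\bar g .
\end{equation}
We say that $w$ has \emph{quadratic growth} if $|w(t,\mu)|\le C_w(1+\|\mu\|^2)$. Its envelopes $w^*(t,\mu)$ and $w_*(t,\mu)$ are the upper and lower limits of $w(s,\mu')$ as $(s,\mu')\to(t,\mu)$ with $s<T$.

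\begin{Definition}\label{defvisc}
Let $w:[0,T]\times\Mc\to\R$ have quadratic growth.
\begin{enumerate}[(i)]
\item $w$ is a viscosity subsolution of \eqref{HJB} if $w^*(T,\cdot)\le\bar g$, and $\partial_t\varphi(t,\mu)+\Hc(t,\mu,\varphi)\ge0$ whenever $\varphi\in C^{1,2}$ and $w^*-\varphi$ has a global maximum at $(t,\mu)$ with $t<T$.
\item $w$ is a viscosity supersolution if $w_*(T,\cdot)\ge\bar g$, and $\partial_t\varphi(t,\mu)+\Hc(t,\mu,\varphi)\le0$ whenever $\varphi\in C^{1,2}$ and $w_*-\varphi$ has a global minimum at $(t,\mu)$ with $t<T$.
\end{enumerate}
A viscosity solution is a function with both properties. If only $\varphi\in\tilde C^{1,2}$ are used, we speak of a $\tilde C^{1,2}$-viscosity solution.
\end{Definition}

\begin{Remark}\label{rematomic}
The $\tilde C^{1,2}$-viscosity solutions are those of \cite[Definitions 4.2 and 5.1]{DFKP}, with the inequalities tested for $t<T$ as in the proof of Theorem 5.2 there. Every viscosity solution is a $\tilde C^{1,2}$-viscosity solution. If $\lambda$ is purely atomic, convergence in measure is convergence at each atom, and $\dm\varphi$ can be set to zero off the atoms. The two notions then coincide. In general, $C^{1,2}$ also contains functions such as $\int_U(\int\sin x_1\,\mu^u(\d x))^2\lambda(\d u)$, which are of the type considered in \cite[Example 4.1(ii)]{DFKP}.
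\end{Remark}

\section{Viscosity property of the value function}\label{secexist}

The next expansion freezes the state but leaves the action and its law untouched. For this reason it needs no continuity in $(a,\nu)$.

\begin{Lemma}\label{lemexp}
Let $\varphi\in C^{1,2}$ and $t<T$, and let $\xi$ be an initial condition with $\P_{\xi^\cdot}=\mu$. For $\alpha\in\Ac$ put $\pi^0_s=\P_{(\xi^\cdot,\alpha^\cdot_s)}$, which belongs to $\Pi(\mu)$ for a.e.\ $s$. As $h\downarrow0$, uniformly in $\alpha$,
\begin{multline*}
\varphi(t+h,\mu_{t+h})-\varphi(t,\mu)+\int_t^{t+h}F(\pi_s)\d s\\
=\int_t^{t+h}\Big[\partial_t\varphi(t,\mu)+\Lc\big(\pi^0_s,\dm\varphi(t,\mu)\big)+F(\pi^0_s)\Big]\d s+o(h).
\end{multline*}
\end{Lemma}

\begin{proof}
By \eqref{short}, $\bd(\mu_s,\mu)=O(\sqrt h)$ for $s\in[t,t+h]$. Hence $F(\pi_s)-F(\pi^0_s)=o(1)$ by \eqref{holder}, and $\varphi(t+h,\mu_{t+h})-\varphi(t,\mu_{t+h})=h\,\partial_t\varphi(t,\mu)+o(h)$. Set $\zeta_\theta=\dm\varphi(t,\mu+\theta(\mu_{t+h}-\mu))$. The measure in this expression is within $O(\sqrt h)$ of $\mu$, by convexity of $\bd^2$. Apply It\^o's formula to $\zeta_\theta(u,X^u_s)$ for each label. The stochastic integrals are martingales, since their integrands are $O(1+\sup_s|X^u_s|^2)$. We obtain
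\[
\varphi(t,\mu_{t+h})-\varphi(t,\mu)=\int_0^1\int_t^{t+h}\Lc(\pi_s,\zeta_\theta)\,\d s\,\d\theta .
\]
It remains to show that $\Lc(\pi_s,\zeta_\theta)-\Lc(\pi^0_s,\zeta_0)\to0$ along any sequence of values of $(h,\alpha,s,\theta)$ with $h\to0$ and $s\in[t,t+h]$.

Write both terms as integrals on $U\times\Omega$. Along the sequence, $X_s\to\xi$ in $L^2(\lambda\otimes\P)$. The coefficients in the two terms have the same arguments $\alpha^u_s$ and $\P_{\alpha^\cdot_s}$, so their differences tend to $0$ in $L^2$. By Definition \ref{deftest}(iv) and continuity in $x$, $\partial^j_x\zeta_\theta(u,X^u_s)\to\partial_x^j\zeta_0(u,\xi^u)$ in measure for $j=1,2$. The coefficients in the second term are $O(1+|\xi|)$. Thus the difference of the integrands tends to $0$ in measure. It is $O(1+|X_s|^2+|\xi|^2)$, hence uniformly integrable, and Vitali's theorem concludes.
\end{proof}

\begin{Theorem}\label{thmexist}
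The value function $\upsilon$ is continuous and is a viscosity solution of \eqref{HJB}.
\end{Theorem}

\begin{proof}
Let $\|\mu\|,\|\mu'\|\le r$. Choose optimal couplings of $\mu^u$ and $\mu'^u$ measurably in $u$ \cite[Corollary 5.22]{Vil}, and realize them as a Borel function $(\xi^u,\xi'^u)$ of $(u,\vartheta)$. Using the same control for both, \eqref{SDEest} and \eqref{holder} give $|\upsilon(t,\mu)-\upsilon(t,\mu')|\le C_r\bd(\mu,\mu')^\kappa$. Then \eqref{DPP} and \eqref{short} give $|\upsilon(t+h,\mu)-\upsilon(t,\mu)|\le C_rh^{\kappa/2}$. So $\upsilon$ is continuous, and $\upsilon(T,\cdot)=\bar g$.

Suppose that $\upsilon-\varphi$ has a maximum at $(t,\mu)$ with $t<T$, and let $\pi\in\Pi(\mu)$. Realize $\pi^u$ as the law of a Borel function $(\xi^u,\fa^u)$ of $(u,\vartheta)$, and take $\alpha^u_s=\fa^u$. By \eqref{DPP}, the left side in Lemma \ref{lemexp} is nonnegative. Since $\pi^0_s=\pi$, we get $\partial_t\varphi(t,\mu)+\Lc(\pi,\dm\varphi(t,\mu))+F(\pi)\ge0$. This is the subsolution inequality, as $\pi$ is arbitrary.

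Suppose that $\upsilon-\varphi$ has a minimum at $(t,\mu)$ with $t<T$. For an $h^2$-optimal control in \eqref{DPP}, the left side in Lemma \ref{lemexp} is at most $h^2$. The right side is at least $h[\partial_t\varphi(t,\mu)+\Hc(t,\mu,\varphi)]+o(h)$. Letting $h\to0$ gives the supersolution inequality.
\end{proof}

\section{A smooth penalization}\label{secpen}

The aim of this section is Proposition \ref{proppen}. In the first three subsections we work with one label, that is, with two measures $m,m'\in\Pc_2(\R^d)$.

\subsection{Lifting to a sphere}

To handle linear growth we compactify $\R^d$. For $R\ge1$ let
\[
\varrho(x)=\Big(1+\frac{|x|^2}{R^2}\Big)^{1/2},\qquad P(x)=\frac1{\varrho(x)^2}\Big(x,\frac{|x|^2-R^2}{2R}\Big),\qquad\chi_R(x)=\frac{(1+|x|^2)^2}{R^2+1+|x|^2}.
\]
The map $P$ is the inverse stereographic projection onto the sphere $S\subset\R^{d+1}$ of center $0$ and radius $R/2$, minus a pole. It satisfies
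\begin{equation}\label{stereo}
|Px-Py|=\frac{|x-y|}{\varrho(x)\varrho(y)},\qquad|D^jP|\le CR^{1-j}\varrho^{-1-j},\quad j=1,2,3 .
\end{equation}
Let $\omega$ be the uniform probability on $S$. Its image $\omega^\circ$ under $P^{-1}$ has density proportional to $\varrho^{-2d}$.

A pair of functions $(b,\sigma)$ of $x$ alone is called \emph{$\Lambda$-regular} if both are $\Lambda$-Lipschitz and $|b|+|\sigma|\le\Lambda(1+|x|)$. Its generator and its lift are
\[
\Gc\zeta=b\cdot D\zeta+\tfrac12\sigma\sigma\trans:D^2\zeta,\qquad\hat b=\Gc P,\qquad\hat\sigma=DP\,\sigma .
\]
For smooth $\zeta$ on $\R^{d+1}$ we have $\Gc(\zeta\circ P)=\hat b\cdot D\zeta(P)+\frac12\hat\sigma\hat\sigma\trans:D^2\zeta(P)$.

\begin{Lemma}\label{lemlift}
Let $(b,\sigma)$ and $(b',\sigma')$ be $\Lambda$-regular, with $|b-b'|+|\sigma-\sigma'|\le\se$. The following hold with constants independent of $R$.
\begin{enumerate}[(a)]
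\item $|\hat b|+|\hat\sigma|\le C_\Lambda R$, and $|\hat b(x)-\hat b'(y)|+|\hat\sigma(x)-\hat\sigma'(y)|\le C_\Lambda(|Px-Py|+\se)$.
\item $0\le\chi_R\le1+|x|^2$, $|D\chi_R|\le C(1+|x|)$, $|D^2\chi_R|\le C$ and $\Gc\chi_R\le C_\Lambda\chi_R$. Also $\chi_R\to0$ pointwise as $R\to\infty$.
\item If $\max(|x|,|y|)\le R$, then $|x-y|^2\le4|Px-Py|^2$. Otherwise $|x-y|^2\le8\chi_R(x)+8\chi_R(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $1+|x|\le2R\varrho$, \eqref{stereo} gives $|\hat b-\hat b'|+|\hat\sigma-\hat\sigma'|\le C_\Lambda\se$. It also shows that each $\zeta\in\{\hat b,\hat\sigma\}$ satisfies $|\zeta|\le C_\Lambda R/\varrho$ and has local Lipschitz constant at most $C_\Lambda/\varrho^2$. Assume $\varrho(x)\ge\varrho(y)$. If $|x-y|\le R\varrho(x)/2$, then $\varrho\ge\varrho(x)/2$ on the segment $[x,y]$, so $|\zeta(x)-\zeta(y)|\le4C_\Lambda|x-y|/\varrho(x)^2$. Otherwise $|\zeta(x)-\zeta(y)|\le2C_\Lambda R/\varrho(y)$. In both cases the bound is at most $4C_\Lambda|Px-Py|$.

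(b) Direct differentiation gives $|D^j\chi_R|\le C\chi_R(1+|x|^2)^{-j/2}$ for $j=1,2$, and the claims follow.

(c) Use $\varrho(x)^2\le2$ for $|x|\le R$, and $|x|^2\le2\chi_R(x)$ for $|x|\ge R$.
\end{proof}

\subsection{A transport cost in two stages}

Fix $R\ge1$ and $\eta,\eps\in(0,1]$, and let $K,N>0$. Let $V$ be a random vector in $\R^{d+1}$ whose density is smooth and supported in the unit ball. For $\Phi\in C(S)$, $\xi\in\R^{d+1}$ and $x,y\in\R^d$ define
\begin{gather*}
Q\Phi(\xi)=\min_{z\in S}\big\{\Phi(z)+N|\xi-z|^2\big\},\qquad\phi_\Phi(x)=\E\,Q\Phi(Px+\eps V),\\
\psi_\Phi(y)=-\eta\log\int_S\exp\Big(\frac{\Phi(z)-K|z-Py|^2}\eta\Big)\omega(\d z).
\end{gather*}
The function $Q\Phi-N|\cdot|^2$ is concave. We define the cost through its dual form,
\begin{equation}\label{dual}
\Dc(m,m')=\sup_{\Phi\in C(S)}\big\{m(\phi_\Phi)+m'(\psi_\Phi)\big\}.
\end{equation}
The expression in braces does not change when a constant is added to $\Phi$.

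\begin{Lemma}\label{lemdual}
The supremum in \eqref{dual} is attained by exactly one $\Phi$ with $\omega(\Phi)=0$. This $\Phi$ is the restriction to $S$ of a convex Lipschitz function on $\R^{d+1}$. The functions $\Phi$, $\phi=\phi_\Phi$, $\psi=\psi_\Phi$, and the first two derivatives of $\phi$ and $\psi$, are bounded uniformly in $(m,m')$ and locally uniformly in $(K,N)$. They depend continuously on $(m,m',K,N)$ in the supremum norm.
\end{Lemma}

\begin{proof}
Let $B$ be the closed ball of center $0$ and radius $R+2$ in $\R^{d+1}$. For $z\in S$ put
\[
\Phi^\flat(z)=\max_{\xi\in B}\big\{Q\Phi(\xi)-N|\xi-z|^2\big\}.
\]
Then $\Phi^\flat\le\Phi$, and $Q\Phi^\flat=Q\Phi$ on $B$. Replacing $\Phi$ by $\Phi^\flat$ therefore leaves $\phi_\Phi$ unchanged, and strictly increases $\psi_\Phi$ unless $\Phi^\flat=\Phi$. Since $|z|$ is constant on $S$, $\Phi^\flat$ is the restriction of a maximum of affine functions with slopes in $2NB$. By the Arzel\`a--Ascoli theorem a maximizer exists, and every maximizer satisfies $\Phi=\Phi^\flat$.

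The map $\Phi\mapsto\phi_\Phi(x)$ is concave. By the equality case of H\"older's inequality, $\Phi\mapsto\psi_\Phi(y)$ is strictly concave modulo constants. This gives uniqueness.

The normalized maximizers are bounded and equi-Lipschitz when $N$ is bounded, and the expression in braces in \eqref{dual} is continuous in $(\Phi,m,m',K,N)$. Compactness and uniqueness then give the continuity of $\Phi$. The statements on $\phi$ and $\psi$ follow by differentiating the density of $V$ and the exponential, since $DP$ and $D^2P$ are bounded.
\end{proof}

From now on $\Phi,\phi,\psi$ denote these optimizers. At each point $\xi$ where $Q\Phi$ is differentiable, hence almost everywhere, the minimum defining $Q\Phi(\xi)$ is attained only at $\sz(\xi)=\xi-DQ\Phi(\xi)/(2N)$. For $z\in S$ set
\begin{gather*}
q(z,y)=\exp\Big(\frac{\Phi(z)+\psi(y)-K|z-Py|^2}\eta\Big),\qquad k(z,y)=\frac{q(z,y)}{\int q(z,y')m'(\d y')},\\
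\bar k(x,y)=\E\,k\big(\sz(Px+\eps V),y\big).
\end{gather*}
Thus $\int q(z,y)\omega(\d z)=1$ and $\int k(z,y)m'(\d y)=1$. The function $\Phi$ cancels in the quotient defining $k$, and the oscillation of $\psi$ is at most $KR^2$. Consequently
\begin{equation}\label{klip}
C_*^{-1}\le k\le C_*,\qquad|k(z,y)-k(z',y)|\le C_*|z-z'|,
\end{equation}
where $C_*$ depends only on $R$ and on an upper bound for $K/\eta$. It is essential that $C_*$ does not depend on $N$ or $\eps$.

Let $X$ have law $m$ and be independent of $V$. Put
\[
\Xi=PX+\eps V,\qquad Z=\sz(\Xi),
\]
and let $Y$ have conditional law $k(Z,y)m'(\d y)$ given $(X,V)$. Note that $\Xi$ has a bounded density with compact support. Finally, set
\[
D_1=\E|\Xi-Z|^2,\qquad D_2=\E|Z-PY|^2 .
\]

\begin{Lemma}\label{lemprimal}
\begin{enumerate}[(a)]
\item The law of $(Z,Y)$ is $q(z,y)\omega(\d z)m'(\d y)$. In particular $\P_Y=m'$.
\item $\Dc(m,m')$ is the minimum of
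\begin{equation}\label{primal}
\E\Big[N|P\tilde X+\eps\tilde V-\tilde Z|^2+K|\tilde Z-P\tilde Y|^2+\eta H\big(\P_{\tilde Z|\tilde Y}\,\big|\,\omega\big)\Big]
\end{equation}
over all $(\tilde X,\tilde V,\tilde Z,\tilde Y)$ with $\P_{(\tilde X,\tilde V)}=\P_{(X,V)}$, $\tilde Z\in S$ and $\P_{\tilde Y}=m'$. The minimum is attained at $(X,V,Z,Y)$.
\item $\Dc$, $D_1$, $D_2$ and $\bar k(x,y)$ are continuous in all their arguments, including $(m,m',K,N)$. Moreover $\partial_N\Dc=D_1$ and $\partial_K\Dc=D_2$, and $\phi$ and $\psi$ are linear functional derivatives of $\Dc$ in $m$ and in $m'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\zeta\in C(S)$. At $\theta=0$, the derivative of $Q(\Phi+\theta\zeta)(\xi)$ is $\zeta(\sz(\xi))$ for a.e.\ $\xi$, and the difference quotients are bounded by $\sup|\zeta|$. The derivative of $\psi_{\Phi+\theta\zeta}(y)$ is $-\int\zeta(z)q(z,y)\omega(\d z)$. By optimality of $\Phi$, the $\omega$-density of $Z$ is therefore $\int q(\cdot,y)m'(\d y)$. The claim follows from the definition of $k$.

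(b) We have $Q\Phi(P\tilde X+\eps\tilde V)\le\Phi(\tilde Z)+N|P\tilde X+\eps\tilde V-\tilde Z|^2$. By the Gibbs variational formula, every probability $\rho$ on $S$ satisfies
\[
\psi(y)\le\int\big(K|z-Py|^2-\Phi(z)\big)\rho(\d z)+\eta H(\rho|\omega),
\]
with equality for $\rho=q(\cdot,y)\omega$. Take $\rho=\P_{\tilde Z|\tilde Y}$ and add the expectations. This bounds $\Dc$ by \eqref{primal}. By (a), both inequalities are equalities for $(X,V,Z,Y)$.

(c) Along a convergent sequence of parameters, $\Phi$, $q$ and $k$ converge uniformly, and so does the density of $\Xi$. The minimizers $\sz(\xi)$ converge at each $\xi$ where the limiting minimizer is unique. Continuity follows by dominated convergence. By (b), $\Dc$ is concave in $(N,K)$ with supergradient $(D_1,D_2)$. By \eqref{dual}, it is convex along segments in $(m,m')$ with subgradient $(\phi,\psi)$. A convex or concave function with a continuous selection of sub- or supergradients is $C^1$, and this proves the rest.
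\end{proof}

\subsection{Transfer of controls}

For each $a\in A$, let $(b,\sigma)(\cdot,a)$ and $(b',\sigma')(\cdot,a)$ be $\Lambda$-regular pairs, Borel in $(x,a)$, with generators $\Gc^a$ and $\Gc'^a$. Assume that $|b-b'|+|\sigma-\sigma'|\le\se$. Let $\pi'$ be a probability on $\R^d\times A$ with first marginal $m'$. We extend the above construction by giving $(Y,\fa)$ the conditional law $k(Z,y)\pi'(\d y,\d a)$ given $(X,V)$. By Lemma \ref{lemprimal}(a),
\begin{equation}\label{laws}
\P_{(Z,Y,\fa)}=q(z,y)\,\omega(\d z)\pi'(\d y,\d a),\qquad\P_{(X,Y,\fa)}=\bar k(x,y)\,m(\d x)\pi'(\d y,\d a).
\end{equation}
In particular $(Y,\fa)$ has law $\pi'$. So the law of $(X,\fa)$ has first marginal $m$, and the same second marginal as $\pi'$.

\begin{Proposition}\label{propkey}
We have
\begin{equation}\label{key}
\E\big[\Gc^{\fa}\phi(X)+\Gc'^{\fa}\psi(Y)\big]\le C_\Lambda\big(KD_2+K\se^2+\eta\big)+C_*N\big(D_1+\eps^2\big).
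\end{equation}
The constant $C_\Lambda$ is independent of $R,K,N,\eta,\eps$. The constant $C_*$ depends only on $\Lambda$, $R$ and an upper bound for $K/\eta$.
\end{Proposition}

\begin{proof}
We use Alexandrov's theorem in the following form \cite[Sections 6.3 and 6.4]{EG}. A locally semiconcave function has a second order Taylor expansion at almost every point. Its distributional Hessian is the sum of the pointwise Hessian, which is locally integrable, and a nonpositive singular measure.

This applies to $Q\Phi$. By Lemma \ref{lemdual} the function $\Phi^\circ=\Phi\circ P$ is locally semiconvex, so the theorem applies to $-\Phi^\circ$ too. Thus $\Gc^a\Phi^\circ$ is defined almost everywhere, through the pointwise derivatives. By \eqref{laws}, $Z^\circ=P^{-1}Z$ is well defined and has a density. We compare both terms in \eqref{key} with $\E[\Gc^\fa\Phi^\circ(Z^\circ)]$.

\medskip\noindent\emph{Step 1: the entropic stage.} We show that $\Gc^\fa\Phi^\circ(Z^\circ)$ is integrable and
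\begin{equation}\label{step1}
\E\big[\Gc^\fa\Phi^\circ(Z^\circ)+\Gc'^\fa\psi(Y)\big]\le C_\Lambda\big(KD_2+K\se^2+\eta\big).
\end{equation}
Fix $(y,a)$ and omit $a$ from the notation. Let $\fr$ be uniform on the $2\ell$ vectors $\pm\sqrt\ell\,e_i$ of $\R^\ell$, and denote by $\E_\fr$ the average over $\fr$. For $z\in\R^d$ put
\[
z_h=z+h^2b(z)+h\sigma(z)\fr,\qquad y_h=y+h^2b'(y)+h\sigma'(y)\fr .
\]
For small $h$, the map $z\mapsto z_h$ is a bi-Lipschitz bijection of $\R^d$. Its Jacobian relative to $\omega^\circ$ is
\[
J_h(z)=\det(D_zz_h)\big(\varrho(z)/\varrho(z_h)\big)^{2d}.
\]
We have $|z_h-z|\le C_\Lambda hR\varrho(z)$, so $\varrho$ is comparable to $\varrho(z)$ on $[z,z_h]$. Also $|D^j\log\varrho|\le C(R\varrho)^{-j}$ for $j=1,2$, and $\log\det(I+M)\ge{\rm tr}\,M-C|M|^2$ for small $M$. As $\fr$ is centered with identity covariance, Taylor's formula and \eqref{stereo} give, uniformly in $z$ (almost everywhere for the first estimate),
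\begin{equation}\label{taylor}
\begin{gathered}
\E_\fr\log J_h\ge-C_\Lambda h^2,\\
Pz_h-Pz=h\hat\sigma(z)\fr+O(h^2),\qquad\E_\fr[Pz_h-Pz]=h^2\hat b(z)+O(h^3).
\end{gathered}
\end{equation}
The last two expansions also hold for $y_h$, with $\hat b',\hat\sigma'$.

Let $q_y(\d z)=q(Pz,y)\omega^\circ(\d z)$ and $c_h(z)=|Pz_h-Py_h|^2-|Pz-Py|^2$. Changing variables in the integral that defines $\psi(y_h)$, we find
\[
\exp\Big(\frac{\psi(y)-\psi(y_h)}\eta\Big)=\int\exp\Big(\frac{\Phi^\circ(z_h)-\Phi^\circ(z)-Kc_h(z)}\eta\Big)J_h(z)\,q_y(\d z).
\]
By Jensen's inequality,
\[
\psi(y_h)-\psi(y)+\int\big[\Phi^\circ(z_h)-\Phi^\circ(z)\big]q_y(\d z)\le\int\big[Kc_h-\eta\log J_h\big]\d q_y .
\]
We average over $\fr$, divide by $h^2$, and let $h\to0$. By \eqref{taylor}, $h^{-2}\E_\fr c_h$ converges uniformly to
\[
2(Pz-Py)\cdot\big(\hat b(z)-\hat b'(y)\big)+|\hat\sigma(z)-\hat\sigma'(y)|^2,
\]
which is at most $C_\Lambda(|Pz-Py|^2+\se^2)$ by Lemma \ref{lemlift}(a). The quotient $h^{-2}\E_\fr[\Phi^\circ(z_h)-\Phi^\circ(z)]$ converges to $\Gc\Phi^\circ(z)$ for a.e.\ $z$. Since $\Phi$ has a convex Lipschitz extension, this quotient is at least $-{\rm const}\cdot h^{-2}|\E_\fr[Pz_h-Pz]|$. It is thus bounded below, uniformly in $(z,a)$ and small $h$. Fatou's lemma gives
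\[
\Gc'\psi(y)+\int\Gc\Phi^\circ\,\d q_y\le C_\Lambda\Big(K\int|Pz-Py|^2q_y(\d z)+K\se^2+\eta\Big).
\]
Integrating against $\pi'(\d y,\d a)$ and using \eqref{laws} proves the claim.

\medskip\noindent\emph{Step 2: the mollified stage.} We show that
\begin{equation}\label{step2}
\E\big[\Gc^\fa\phi(X)-\Gc^\fa\Phi^\circ(Z^\circ)\big]\le C_*N(D_1+\eps^2).
\end{equation}
Together with \eqref{step1}, this proves the proposition. Set
\[
I(a)=\hat b(X,a)\cdot DQ\Phi(\Xi)+\tfrac12\hat\sigma\hat\sigma\trans(X,a):D^2Q\Phi(\Xi),
\]
with the pointwise Hessian. The singular part of the Hessian of $Q\Phi$ is nonpositive, so $\Gc^a\phi(X)\le\E[I(a)\,|\,X]$. By \eqref{laws} and the definition of $(Y,\fa)$, the left side of \eqref{step2} is therefore at most
\begin{equation}\label{step2a}
\E\int\Big[\bar k(X,y)\,I(a)-k(Z,y)\,\Gc^a\Phi^\circ(Z^\circ)\Big]\pi'(\d y,\d a).
\end{equation}

The function
\[
(\xi,z)\longmapsto Q\Phi(\xi)-\Phi^\circ(z)-N|\xi-Pz|^2
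\]
is nonpositive and vanishes at $(\Xi,Z^\circ)$. Almost surely it has a second order expansion at that point, because $\Xi$ and $Z^\circ$ each have a density. Its gradient there is zero and its Hessian is nonpositive. Abbreviate $\bar k=\bar k(X,y)$ and $k=k(Z,y)$. Apply to this function the second order operator with drift and volatility
\[
\begin{pmatrix}\bar k\,\hat b(X,a)\\ k\,b(Z^\circ,a)\end{pmatrix},\qquad\begin{pmatrix}\sqrt{\bar k}\,\hat\sigma(X,a)\\ \sqrt k\,\sigma(Z^\circ,a)\end{pmatrix}.
\]
The result is nonpositive. This means that the bracket in \eqref{step2a} is at most
\begin{equation}\label{step2b}
2N(\Xi-Z)\cdot\big(\bar k\,\hat b(X,a)-k\,\hat b(Z^\circ,a)\big)+N\big|\sqrt{\bar k}\,\hat\sigma(X,a)-\sqrt k\,\hat\sigma(Z^\circ,a)\big|^2 .
\end{equation}

Let $\Delta=|PX-Z|+\E[\,|PX-Z|\mid X]$. Since $\bar k(X,y)=\E[k(Z,y)\,|\,X]$, comparing both $\bar k$ and $k$ with $k(PX,y)$ and using \eqref{klip} gives
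\[
|\bar k-k|+|\sqrt{\bar k}-\sqrt k|\le C_*\Delta .
\]
By Lemma \ref{lemlift}(a), \eqref{step2b} is then at most $C_*N(|\Xi-Z|\Delta+\Delta^2)$. Finally, $\E\Delta^2\le4\E|PX-Z|^2\le8(D_1+\eps^2)$, and \eqref{step2} follows.
\end{proof}

\subsection{The penalization on collections of measures}

\begin{Proposition}\label{proppen}
For all $r,\delta>0$ there is a constant $\bar K$ with the following property. Given $\bar\mu\in\Ec$ and $\bar\mu'\in\Mc$, there is a continuous function $\Psi:[0,T]\times\Mc\times\Mc\to[0,\infty)$ such that:
\begin{enumerate}[(a)]
\item $(s,\mu)\mapsto\Psi(s,\mu,\mu')$ belongs to $C^{1,2}$ for each $\mu'$, and $\mu'\mapsto\Psi(s,\mu,\mu')$ belongs to $C^{1,2}$ for each $(s,\mu)$. Denote by $\zeta$ and $\zeta'$ the linear derivatives in $\mu$ and $\mu'$ at $(s,\mu,\mu')$. The quantities $\partial_s\Psi$, $\Lc(\pi,\zeta)$ and $\Lc(\pi',\zeta')$ are bounded uniformly over $s\in[0,T]$, $\|\mu\|,\|\mu'\|\le r$, $\pi\in\Pi(\mu)$ and $\pi'\in\Pi(\mu')$.
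\item $\Psi(s,\bar\mu,\bar\mu')\le\bar K\,\bd(\bar\mu,\bar\mu')^2+\delta$ for all $s$.
\item If $\|\mu\|,\|\mu'\|\le r$, then $\bar g(\mu)-\bar g(\mu')\le\Psi(T,\mu,\mu')+2\delta$.
\item If $\|\mu\|,\|\mu'\|\le r$, $s\in[0,T]$ and $\pi'\in\Pi(\mu')$, then there is $\pi\in\Pi(\mu)$ such that
\[
\partial_s\Psi(s,\mu,\mu')+\Lc(\pi,\zeta)+\Lc(\pi',\zeta')+F(\pi)-F(\pi')\le2\delta .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
With $C_r$ from \eqref{holder}, choose $K_T\ge1$ such that $C_r\se^\kappa\le\delta+K_T\se^2/12$ for all $\se\ge0$. The parameters $R,\eta,\eps$ and $\beta_1\ge\beta_0>0$ will be chosen at the end. Let
\[
K(s)=K_Te^{\beta_0(T-s)},\qquad N(s)=K_Te^{\beta_1(T-s)},\qquad\Theta=\langle\chi_R,\mu\rangle+\langle\chi_R,\mu'\rangle,
\]
and define
\[
\Psi(s,\mu,\mu')=\int_U\Dc(\mu^u,\mu'^u)\lambda(\d u)+K(s)\Theta,
\]
where $\Dc$ is computed with $K=K(s)$ and $N=N(s)$. A superscript $u$ refers to the objects associated with $(\mu^u,\mu'^u)$, and $\bD_i=\int_UD_i^u\lambda(\d u)$.

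\medskip\noindent\emph{Step 1: regularity.} By Lemmas \ref{lemdual} and \ref{lemprimal}(c),
\begin{equation}\label{derivs}
\begin{gathered}
\zeta(u,\cdot)=\phi^u+K\chi_R,\qquad\zeta'(u,\cdot)=\psi^u+K\chi_R,\\
\partial_s\Psi=-\beta_0K(\bD_2+\Theta)-\beta_1N\bD_1 .
\end{gathered}
\end{equation}
A sequence converging in $\Mc$ has a subsequence converging in $\Pc_2(\R^d)$ for a.e.\ label. The same lemmas therefore give the continuity of $\Psi$ and $\partial_s\Psi$, and condition (iv) of Definition \ref{deftest}. The bounds in (a) follow from Lemmas \ref{lemdual} and \ref{lemlift}(b) and from \eqref{boundL}.

\medskip\noindent\emph{Step 2: lower bound.} Let $\se^2=\int_U\E|X^u-Y^u|^2\lambda(\d u)$, so that $\bd(\mu,\mu')\le\se$. We have $|PX-PY|^2\le3(\eps^2+|\Xi-Z|^2+|Z-PY|^2)$. Lemma \ref{lemlift}(c) then gives
\begin{equation}\label{ebound}
\se^2\le12\,(\bD_1+\bD_2+\Theta+\eps^2).
\end{equation}
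By Lemma \ref{lemprimal}(b), $\Psi\ge N\bD_1+K(\bD_2+\Theta)\ge0$. Since $N\ge K$, it follows that $\Psi\ge K(\se^2/12-\eps^2)$. So for $\|\mu\|,\|\mu'\|\le r$, \eqref{holder} yields
\begin{equation}\label{prec}
\bar g(\mu)-\bar g(\mu')\le\delta+\Psi(T,\mu,\mu')+K_T\eps^2 .
\end{equation}

\medskip\noindent\emph{Step 3: differential inequality.} Let $\|\mu\|,\|\mu'\|\le r$, $\pi'\in\Pi(\mu')$ and $\nu=\pi'_2$. For each label, construct $(X^u,Y^u,\fa^u)$ from $\pi'^u$ as in \eqref{laws}, and let $\pi^u$ be the law of $(X^u,\fa^u)$. These laws are measurable in $u$, by \eqref{laws} and the continuity of $\bar k$. Thus $\pi\in\Pi(\mu)$ and $\pi_2=\nu$.

Apply Proposition \ref{propkey} to the pairs $(b,\sigma)(u,\cdot,\cdot,\mu,\nu)$ and $(b,\sigma)(u,\cdot,\cdot,\mu',\nu)$. They are $\Lambda$-regular with $\Lambda=L(1+r)$, and they differ by at most $L\se$. Integrate over $u$, and add the bounds of Lemma \ref{lemlift}(b) and \eqref{holder}. Using \eqref{ebound}, we obtain
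\begin{multline*}
\Lc(\pi,\zeta)+\Lc(\pi',\zeta')+F(\pi)-F(\pi')\\
\le\delta+C_0\eta+C_0K(\bD_1+\bD_2+\Theta+\eps^2)+C_*N(\bD_1+\eps^2).
\end{multline*}
Here $C_0>0$ depends only on $r$ and the data, and $C_*$ depends only on $\Lambda$, $R$ and $K(0)/\eta$. We take
\begin{equation}\label{betas}
\beta_0=C_0,\qquad\beta_1=C_0+C_* .
\end{equation}
By \eqref{derivs} and $K\le N$, the left side in (d) is then at most
\begin{equation}\label{pred}
\delta+C_0\eta+\beta_1N(0)\eps^2 .
\end{equation}

\medskip\noindent\emph{Step 4: upper bound.} We use the block approximation of \cite{CDPS}. Partition $S$ into $n$ Borel sets $S_i$ of diameter at most $\delta_1$. Fix a label, and let $(X_0,Y_0)$ be a $\Wc_2$-optimal coupling of $m=\bar\mu^u$ and $m'=\bar\mu'^u$. Given $(X_0,Y_0)$, draw $\tilde X$ from $m$ conditioned on $P\tilde X$ lying in the same cell as $PX_0$. Then $\tilde X$ has law $m$. In \eqref{primal}, take $\tilde Z=P\tilde X$, $\tilde Y=Y_0$, and $\tilde V$ independent of the rest. We have $|\tilde Z-P\tilde Y|\le\delta_1+|X_0-Y_0|$.

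Let $p_i=\P(PX_0\in S_i)$, and let $m_i$ be the law of $PX_0$ conditioned on $S_i$. The measure $\P_{\tilde Z|\tilde Y}$ is a mixture of the $m_i$, whose weights have means $p_i$. By convexity,
\[
\E H(\P_{\tilde Z|\tilde Y}|\omega)\le\sum_ip_iH(m_i|\omega)=H(m|\omega^\circ)-\sum_ip_i\log p_i\le H(m|\Nc)+C_R+\log n,
\]
because $\d\Nc/\d\omega^\circ$ is bounded. Integrating over labels, we get
\begin{multline}\label{preb}
\Psi(s,\bar\mu,\bar\mu')\le2K(0)\bd(\bar\mu,\bar\mu')^2+K(0)\big[2\delta_1^2+\langle\chi_R,\bar\mu\rangle+\langle\chi_R,\bar\mu'\rangle\big]\\
+\eta\Big[\int_UH(\bar\mu^u|\Nc)\lambda(\d u)+C_R+\log n\Big]+N(0)\eps^2 .
\end{multline}

\medskip\noindent\emph{Step 5: choice of the parameters.} The numbers $K_T$ and $\beta_0$ depend only on $r$, $\delta$ and the data, and hence so does $\bar K=2K(0)$. Choose $R$ large and $\delta_1$ small, so that the second term on the right of \eqref{preb} is at most $\delta/3$. Next choose $\eta$ so that the third term and $C_0\eta$ are both at most $\delta/3$. This fixes $C_*$, and then $\beta_1$ by \eqref{betas}. Finally choose $\eps$ with $(1+\beta_1)N(0)\eps^2\le\delta/3$. Now (b), (c) and (d) follow from \eqref{preb}, \eqref{prec} and \eqref{pred}.
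\end{proof}

\section{Uniqueness}\label{secuniq}

\subsection{The comparison principle}

Bounded subsets of $\Mc$ are not compact. We produce maximum points with the next lemma, whose proof is in Appendix \ref{appvar}.

\begin{Lemma}\label{lemvar}
Let $\Upsilon:([0,T]\times\Mc)^2\to\R$ be upper semicontinuous and bounded above, and let $\iota>0$. There are $p,p'\in C^{1,2}$ such that
\[
\Upsilon(s,\mu,s',\mu')-p(s,\mu)-p'(s',\mu')
\]
attains its maximum at a point where $\Upsilon\ge\sup\Upsilon-3\iota$. They satisfy $|\partial_tp|\le C\iota$, $|\partial_x\dm p|\le C\iota(1+|x|)$ and $|\partial_x^2\dm p|\le C\iota$, and likewise for $p'$, with $C$ depending only on $d$ and $T$.
\end{Lemma}

\begin{Theorem}[Comparison]\label{thmcomp}
Let $w_1$ be a viscosity subsolution and $w_2$ a viscosity supersolution of \eqref{HJB}. For all $r_0,\delta>0$ there is $\bar K$ such that
\begin{equation}\label{compineq}
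w_1^*(t,\bar\mu)-(w_2)_*(t,\bar\mu')\le\delta+\bar K\,\bd(\bar\mu,\bar\mu')^2
\end{equation}
for all $t\in[0,T]$, $\bar\mu\in\Ec$ and $\bar\mu'\in\Mc$ with $\|\bar\mu\|,\|\bar\mu'\|\le r_0$. In particular,
\[
w_1^*\le(w_2)_*\ \text{ on }[0,T]\times\Ec,\qquad(w_1)_*\le(w_2)_*\ \text{ on }[0,T]\times\Mc .
\]
\end{Theorem}

\begin{proof}
The last two assertions follow from \eqref{compineq}. For the first, take $\bar\mu=\bar\mu'$. For the second, let $\bar\mu\to\bar\mu'$ within $\Ec$ and use the lower semicontinuity of $(w_1)_*\le w_1^*$. In both cases, then let $\delta\to0$. As $\delta$ is arbitrary, it suffices to prove \eqref{compineq} with $(3+6T)\delta$ in place of $\delta$.

\medskip\noindent\emph{Step 1: localization.} Let $C_w$ be a growth constant for both $w_1$ and $w_2$. By \eqref{boundL} there is $\beta>0$ with $\Lc(\pi,|x|^2)\le\beta(1+\|\pi_1\|^2)$ for all $\pi$. Choose a nondecreasing $C^1$ function $\gamma\ge0$ with bounded derivative, vanishing on $[0,1+r_0^2]$, such that $\gamma(n)\ge(C_w+1)e^{\beta T}n-C_1$ for all $n\ge0$ and some $C_1>0$. Set
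\[
\Gamma(s,\mu)=\gamma\big(e^{-\beta s}(1+\|\mu\|^2)\big).
\]
Then $\Gamma\in C^{1,2}$, $\Gamma\ge(C_w+1)(1+\|\mu\|^2)-C_1$, and
\begin{equation}\label{barrier}
\partial_s\Gamma(s,\mu)+\Lc\big(\pi,\dm\Gamma(s,\mu)\big)\le0\qquad\text{for all }\pi\in\Pi(\mu).
\end{equation}
Put $r=\sqrt{2C_1}$, and let $\bar K$ be given by Proposition \ref{proppen} for $(r,\delta)$.

\medskip\noindent\emph{Step 2: doubling of variables.} Suppose that
\[
w_1^*(t,\bar\mu)-(w_2)_*(t,\bar\mu')>(3+6T)\delta+\bar K\bd(\bar\mu,\bar\mu')^2
\]
for some $(t,\bar\mu,\bar\mu')$ as in the statement. Let $\Psi$ be the function associated with $(\bar\mu,\bar\mu')$. For a large $M$, to be chosen below, put
\[
\tau(s,s')=\sqrt{M^2(s-s')^2+\delta^2(2T-s-s')^2}+2\delta(2T-s-s').
\]
This function is $C^1$ on $[0,T]$ in each variable separately, and $0\le\tau(t,t)\le6T\delta$. The functions $\tau(\cdot,T)$ and $\tau(T,\cdot)$ are affine, with slope at most $-M$. Away from $(T,T)$ we have $\partial_s\tau+\partial_{s'}\tau\le-4\delta$. Define
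\[
\Upsilon(s,\mu,s',\mu')=w_1^*(s,\mu)-(w_2)_*(s',\mu')-\Psi(s,\mu,\mu')-\Gamma(s,\mu)-\Gamma(s',\mu')-\tau(s,s').
\]
It is upper semicontinuous, and $\Upsilon\le r^2-\|\mu\|^2-\|\mu'\|^2$. By Proposition \ref{proppen}(b), $\Upsilon(t,\bar\mu,t,\bar\mu')>2\delta$.

For small $\iota\le1$, Lemma \ref{lemvar} gives $p,p'$ and a maximum point $(\hat s,\hat\mu,\hat s',\hat\mu')$ of $\Upsilon-p-p'$ at which $\Upsilon>2\delta$. In particular $\|\hat\mu\|,\|\hat\mu'\|\le r$. The functions
\begin{align*}
\varphi_1(s,\mu)&=\Psi(s,\mu,\hat\mu')+\Gamma(s,\mu)+\tau(s,\hat s')+p(s,\mu),\\
\varphi_2(s',\mu')&=-\Psi(\hat s,\hat\mu,\mu')-\Gamma(s',\mu')-\tau(\hat s,s')-p'(s',\mu')
\end{align*}
belong to $C^{1,2}$. Moreover $w_1^*-\varphi_1$ is maximal at $(\hat s,\hat\mu)$, and $(w_2)_*-\varphi_2$ is minimal at $(\hat s',\hat\mu')$.

\medskip\noindent\emph{Step 3: both times are less than $T$.} If $\hat s=\hat s'=T$, the terminal inequalities and Proposition \ref{proppen}(c) give $\Upsilon\le2\delta$ at the maximum point, which is false.

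Next, consider $\partial_t\varphi_i+\Hc(\cdot,\cdot,\varphi_i)$ at the two contact points. By Proposition \ref{proppen}(a) and \eqref{boundL}, all its terms except the derivative of $\tau$ are bounded in total by a constant $C_2$ independent of $M$ and $\iota$. We fix $M>C_2$. If $\hat s<T=\hat s'$, the subsolution inequality gives $0\le-M+C_2$. If $\hat s'<T=\hat s$, the supersolution inequality gives $M-C_2\le0$. Both are impossible.

\medskip\noindent\emph{Step 4: conclusion.} By the supersolution inequality, there is $\pi'\in\Pi(\hat\mu')$ with
\[
\partial_t\varphi_2(\hat s',\hat\mu')+\Lc\big(\pi',\dm\varphi_2(\hat s',\hat\mu')\big)+F(\pi')\le\delta .
\]
Let $\pi\in\Pi(\hat\mu)$ be given by Proposition \ref{proppen}(d). By the subsolution inequality,
\[
\partial_t\varphi_1(\hat s,\hat\mu)+\Lc\big(\pi,\dm\varphi_1(\hat s,\hat\mu)\big)+F(\pi)\ge0 .
\]
Subtract the first inequality from the second. The terms coming from $\Psi$ and $F$ add up to at most $2\delta$. Those from $\Gamma$ are nonpositive by \eqref{barrier}. Those from $\tau$ add up to at most $-4\delta$, and those from $p,p'$ to at most $C_r\iota$. Hence $-\delta\le-2\delta+C_r\iota$, which is false for small $\iota$.
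\end{proof}

\begin{Theorem}[Uniqueness]\label{thmuniq}
Under Assumption \ref{ass}, every viscosity solution $w$ of \eqref{HJB} satisfies
\[
w_*=\upsilon\ \text{ on }[0,T]\times\Mc,\qquad w^*=\upsilon\ \text{ on }[0,T]\times\Ec .
\]
In particular, $\upsilon$ is the unique continuous viscosity solution with quadratic growth. If $\lambda$ is purely atomic, the same statements hold for $\tilde C^{1,2}$-viscosity solutions.
\end{Theorem}

\begin{proof}
By Theorem \ref{thmexist}, $\upsilon$ is a continuous viscosity solution. Apply Theorem \ref{thmcomp} to the pairs $(w,\upsilon)$ and $(\upsilon,w)$. The last sentence follows from Remark \ref{rematomic}.
\end{proof}

\subsection{Two counterexamples}

We first show that the class $\tilde C^{1,2}$ is too small as soon as $\lambda$ has a diffuse part. The mechanism resembles the classical obstruction to smooth bump functions on $L^1$; see \cite{DGZ}.

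\begin{Proposition}\label{cex1}
If $\lambda$ is not purely atomic, there are bounded data satisfying Assumption \ref{ass} for which \eqref{HJB} has infinitely many bounded Lipschitz $\tilde C^{1,2}$-viscosity solutions.
\end{Proposition}

\begin{proof}
Let $U_0$ be the complement of the set of atoms, so that $\lambda(U_0)>0$. Put $\psi(x)=\sin x_1$ and
\[
\Vc(\mu)=\int_{U_0}\big[\mu^u(\psi^2)-\mu^u(\psi)^2\big]\lambda(\d u).
\]
This function is bounded, Lipschitz, nonnegative and not identically zero. Take $b=0$, $\sigma=0$, $f=0$ and $g(u,x,\mu)=\Vc(\mu)$, so that $\Hc=0$. We show that $w(t,\mu)=e^{-c(T-t)}\Vc(\mu)$ is a $\tilde C^{1,2}$-viscosity solution for every $c\ge0$.

The terminal condition holds, and $w$ is a subsolution because it is nondecreasing in $t$. Let $\varphi\in\tilde C^{1,2}$, and suppose that $w-\varphi$ has a minimum at $(t,\mu)$ with $t<T$. If $\Vc(\mu)=0$, then $w(\cdot,\mu)=0$ and so $\partial_t\varphi(t,\mu)\le0$, as required. We show that $\Vc(\mu)>0$ cannot occur.

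Let ${\rm var}(u)=\mu^u(\psi^2)-\mu^u(\psi)^2$, and consider the signed measures $\varsigma^u=\frac12(\psi-\mu^u(\psi))\mu^u$. They have zero mass, $|\varsigma^u|\le\mu^u$, and $\varsigma^u(\psi)={\rm var}(u)/2$. For a Borel set $E\subset U_0$ and $|\theta|\le1$, define $\mu_{E,\theta}\in\Mc$ by $\mu^u_{E,\theta}=\mu^u+\theta\mathbf 1_E(u)\varsigma^u$. Then
\begin{gather}
\bd(\mu_{E,\theta},\mu)^2\le6\int_E\mu^u(|x|^2)\lambda(\d u),\label{cexd}\\
\Vc(\mu_{E,1})+\Vc(\mu_{E,-1})-2\Vc(\mu)=-\tfrac12\int_E{\rm var}(u)^2\lambda(\d u).\label{cexV}
\end{gather}
For \emph{each} $u$, the function $l_u(\nu)=\varsigma^u\big(\dm\varphi(t,\nu)(u,\cdot)\big)$ is continuous on $\Mc$. Indeed, since $\varsigma^u$ has zero mass we may subtract the value at $x=0$, and then apply dominated convergence with Definition \ref{deftest}(iii) and the pointwise form of (iv). Therefore
\[
o_n(u)=\sup\big\{|l_u(\nu)-l_u(\mu)|:\ \bd(\nu,\mu)<1/n\big\}
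\]
tends to $0$ for each $u$. It is measurable, because the supremum can be taken over a countable set.

If $\Vc(\mu)>0$, there is $n$ such that $\{u\in U_0:4o_n(u)<e^{-cT}{\rm var}(u)^2\}$ has positive measure. Since $\lambda$ has no atom in $U_0$, this set contains a set $E$ of positive measure for which the right side of \eqref{cexd} is less than $1/n^2$. By Definition \ref{deftest}(ii),
\begin{align*}
\varphi(t,\mu_{E,1})+\varphi(t,\mu_{E,-1})-2\varphi(t,\mu)&=\int_0^1\int_E\big[l_u(\mu_{E,\theta})-l_u(\mu_{E,-\theta})\big]\lambda(\d u)\d\theta\\
&\ge-2\int_Eo_n\,\d\lambda .
\end{align*}
Together with \eqref{cexV}, this shows that $w-\varphi$ is smaller at one of the points $(t,\mu_{E,\pm1})$ than at $(t,\mu)$. This is a contradiction.
\end{proof}

The second example shows that $\Ec$ cannot be replaced by $\Mc$ in Theorems \ref{thmcomp} and \ref{thmuniq}. A control can split a Dirac mass, but a smooth test function does not detect the splitting at first order.

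\begin{Proposition}\label{cex2}
Let $U$ be a single point, $d=1$, $A=[-1,1]$, $b=a$, $\sigma=0$, $f=0$ and $g(x,\mu)=(\int y\,\mu(\d y))^2-x^2$. Let $w(t,\mu)=0$ if $\mu$ is a Dirac mass, and $w(t,\mu)=\upsilon(t,\mu)$ otherwise. Then $w$ is an upper semicontinuous viscosity solution, and $w(t,\delta_x)>\upsilon(t,\delta_x)$ for all $t<T$ and $x\in\R$.
\end{Proposition}

\begin{proof}
Assumption \ref{ass} holds with $\kappa=1$. The functional $\bar g$ is minus the variance, so $\upsilon\le w\le0$. Using the constant actions $\pm1$ with probability $1/2$ each gives $\upsilon(t,\delta_x)\le-(T-t)^2$.

The Dirac masses form a closed set with dense complement. Hence $w^*=w$ and $w_*=\upsilon$, and $w(T,\cdot)=\bar g$. In particular $w$ is a supersolution.

Let $w-\varphi$ have a maximum at $(t,\mu)$ with $t<T$. If $\mu$ is not a Dirac mass, then $\upsilon-\varphi$ also has a maximum there, and Theorem \ref{thmexist} applies. If $\mu=\delta_x$, then $(s,y)\mapsto\varphi(s,\delta_y)$ has a minimum at $(t,x)$, so $\partial_t\varphi(t,\delta_x)\ge0$. By Definition \ref{deftest}(ii) and (iv), the derivative of this function in $y$ at $(t,x)$ is $\partial_x\dm\varphi(t,\delta_x)(x)$, which must therefore vanish. Thus $\Hc(t,\delta_x,\varphi)=0$, and the subsolution inequality holds.
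\end{proof}

\appendix

\section{Proof of Lemma \ref{lemvar}}\label{appvar}

We follow the iteration of \cite{BP}, with gauges adapted to the tails of the successive points. Choose functions $e_j\in C_c^\infty(\R^d)$, $j\ge1$, whose span is dense in $C_0(\R^d)$ and whose derivatives of order $0,1,2$ are bounded by $2^{-j}$. Put
\[
|\mu-\nu|_*^2=\int_U\sum_j\big(\mu^u(e_j)-\nu^u(e_j)\big)^2\lambda(\d u).
\]
Write $z=(s,\mu,s',\mu')$ and $\Upsilon_0=\Upsilon$. Given $\Upsilon_n$, let $M_n=\sup\Upsilon_n$ and choose $z_n=(s_n,\mu_n,s'_n,\mu'_n)$ with $\Upsilon_n(z_n)\ge M_n-\iota8^{-n}$. Then choose $R_n\ge1$ with $\langle\chi_{R_n},\mu_n\rangle+\langle\chi_{R_n},\mu'_n\rangle\le4^{-n}$. Set
\[
\rho_n(s,\mu)=(s-s_n)^2+|\mu-\mu_n|_*^2+\langle\chi_{R_n},\mu\rangle,
\]
define $\rho'_n$ in the same way from $(s'_n,\mu'_n)$, and let
\[
\Upsilon_{n+1}(z)=\Upsilon_n(z)-\iota2^{-n}\big(\rho_n(s,\mu)+\rho'_n(s',\mu')\big).
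\]
We take $p=\iota\sum_{n\ge0}2^{-n}\rho_n$ and $p'=\iota\sum_{n\ge0}2^{-n}\rho'_n$. Since
\[
\dm\rho_n(s,\mu)(u,x)=2\sum_j\big(\mu^u(e_j)-\mu_n^u(e_j)\big)e_j(x)+\chi_{R_n}(x),
\]
Lemma \ref{lemlift}(b) shows that $p,p'\in C^{1,2}$, with the stated bounds.

Evaluating $\Upsilon_{n+1}$ at $z_n$ gives $M_n-2\iota8^{-n}\le M_{n+1}\le M_n$. Hence $M_n$ decreases to a limit $M_\infty\ge M_n-3\iota8^{-n}$. For $k>n$,
\[
\iota2^{-n}\big(\rho_n(s_k,\mu_k)+\rho'_n(s'_k,\mu'_k)\big)\le\Upsilon_n(z_k)-\Upsilon_k(z_k)\le M_n-M_k+\iota8^{-k}\le4\iota8^{-n},
\]
so that
\begin{equation}\label{cauchy}
\rho_n(s_k,\mu_k)\le4^{1-n},\qquad k>n .
\end{equation}

We claim that $(z_k)$ converges. It is enough to treat $(s_k,\mu_k)$. By \eqref{cauchy}, $(s_k)$ is Cauchy and $\sum_k|\mu_{k+1}-\mu_k|_*<\infty$. Hence, for a.e.\ $u$, $\mu_k^u$ converges vaguely to a measure $\hat\mu^u$. Also $\sup_k\|\mu_k\|<\infty$, by \eqref{cauchy} with $n=0$ and the inequality $|x|^2\le R_0^2+2\chi_{R_0}(x)$. By Fatou's lemma, for a.e.\ $u$ a subsequence of $(\mu^u_k)_k$ has bounded second moments. So $\hat\mu^u$ is a probability and the convergence is weak. Fatou's lemma also gives $\hat\mu\in\Mc$ and $\langle\chi_{R_n},\hat\mu\rangle\le4^{1-n}$. By Lemma \ref{lemlift}(c),
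\[
|x-y|^2\le\min\big(|x-y|^2,4R_n^2\big)+8\chi_{R_n}(x)+8\chi_{R_n}(y).
\]
The optimal transport cost between $\mu^u_k$ and $\hat\mu^u$ for the first term on the right is bounded, and tends to $0$ for a.e.\ $u$. Therefore $\limsup_k\bd(\mu_k,\hat\mu)^2\le16\cdot4^{1-n}$ for every $n$, which proves the claim.

Let $\hat z=\lim z_k$. By upper semicontinuity, for every $n$,
\[
\Upsilon_n(\hat z)\ge\limsup_k\Upsilon_n(z_k)\ge\lim_k\Upsilon_k(z_k)=M_\infty .
\]
The sequence $\Upsilon_n$ decreases pointwise to $\Upsilon-p-p'$, whose supremum is at most $M_\infty$. Hence $\hat z$ is a maximum point of $\Upsilon-p-p'$, and $\Upsilon(\hat z)\ge M_\infty\ge\sup\Upsilon-3\iota$. \qed

\end{document}
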